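\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Spc}{\mathcal{S}_*}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sq}[1]{#1^{\otimes 2}_{hC_2}}
\newcommand{\half}{\lfloor n/2\rfloor}

\title{Finite H-objects in the Goodwillie approximations of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the metastable category has no nonzero finite H-objects, and that for $n\geq 2$ Heuts' category $P_n\Spc$ has no nonzero connected finite H-objects.
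\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{flushright}
\begin{minipage}{0.65\textwidth}
\small\itshape
The rule is, jam to-morrow and jam yesterday -- but never jam to-day.

\medskip
\hfill --- Lewis Carroll, \textit{Through the Looking-Glass}
\end{minipage}
\end{flushright}

\medskip

Deciding which finite complexes carry a multiplication is one of the oldest problems in homotopy theory. For spheres the answer is Adams' list $S^0,S^1,S^3,S^7$ \cite{Adams}, and compact Lie groups supply many more examples. Stably the problem disappears, because every spectrum is a loop object. Heuts \cite{Heuts} has connected the two settings by a tower
\[
\Spc\longrightarrow\cdots\longrightarrow P_n\Spc\longrightarrow\cdots\longrightarrow P_2\Spc\longrightarrow P_1\Spc\simeq\Sp
\]
These functors do not preserve products, so the problem can be posed afresh at each stage.

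The second stage is the \textit{metastable category} studied by Nervo \cite{Nervo}. His central tool is the family of EHP sequences
\[
X\xrightarrow{\ E^r\ }\Omega^r\Sigma^rX\longrightarrow\Omega^\infty\Sigma^\infty(S(r\rho)_+\otimes X^{\otimes2})_{hC_2}
\]
where $\rho$ is the sign representation. His computations with them culminate in the statement that a metastable sphere other than $S^7$ is never a loop space \cite[lem.~3.4.12]{Nervo}. The proof reduces to the four spheres on Adams' list, and for three of them it finds a class killed by suspension in a table of homotopy groups. The table stops too early for $S^7$, which is left open. A companion paper notes that the Hopf splitting of $\Omega S^2$ fails at the second stage \cite[sec.~1.2]{NervoCircle}. We know of no other work on the problem.

In this paper we remove the exception. We also replace loop spaces by H-objects, spheres by finite objects, and the second stage by an arbitrary one. Call an object \textit{finite}, or \textit{connected}, if its underlying spectrum is finite, or $1$-connective. Our main results are the following.

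\begin{enumerate}[(A)]
\item \textit{Every finite H-object of $P_2\Spc$ is zero} (thm.~\ref{mainmeta}).
\item \textit{For every $n\geq2$, every connected finite H-object of $P_n\Spc$ is zero} (thm.~\ref{mainconn}).
\item \textit{For every $n\geq2$, a finite pointed complex which becomes a retract of a loop object in $P_n\Spc$ is acyclic} (thm.~\ref{mainloop}).
\end{enumerate}

Thus no sphere is a loop space at any intermediate stage of the tower, and neither is any nontrivial compact Lie group. Moreover, none of the EHP sequences above splits when $X$ is finite and nonzero.

Section 1 deals with objects that have at least two cells. We map an iterated commutator into a truncated cobar construction, where it survives for degree reasons. It follows that the mod $p$ homology of a connected finite H-object has dimension at most one (lem.~\ref{twocells}).

Section 2 deals with spheres and is the heart of the paper. The Whitehead square $[\iota_q,\iota_q]$ induces a map between Goodwillie approximations of the identity
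\[
W_n\colon P_{\half}I(S^{2q-1})\longrightarrow P_nI(S^q)
\]
which has to be null if $S^q$ is an H-object of $P_n\Spc$. We prove that $W_n$ is nonzero on mod $2$ homology for all $q\geq1$ and $n\geq2$, in an explicit degree (thm.~\ref{whitehead}). This includes $q=1,3,7$, where the Whitehead square itself vanishes. The $0$-sphere needs a separate argument (lem.~\ref{zerosphere}).

Section 3 assembles the classification. At the second stage we remove the connectivity hypothesis by testing a multiplication against twisted metastable structures. Along the way we show that the Moore spectra $\Sph/2^r$ admit no metastable structure (ex.~\ref{mooreex}), which answers \cite[ques.~1.2.14]{Nervo}.

Section 4 gives a short second proof that the metastable $7$-sphere is not a loop space, and lists the cases that we leave open.

\subsection*{Acknowledgments}

The problem comes from \cite{Nervo}. Section 2 rests on the calculations of Arone--Mahowald \cite{AM} and on Behrens' description of the attaching maps of the Goodwillie tower. The idea of detecting those maps on Dyer--Lashof operations is from \cite{Beh11}, which builds on Kuhn's proof of the Whitehead conjecture. The map $W_n$ comes from one factor in the decomposition of the tower of a wedge due to Brantner--Heuts \cite{BH}.

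\section*{Background}

\subsection*{Conventions}

We work with $\infty$-categories. Functors to which we apply calculus are reduced and preserve filtered colimits. We write $I$ for the identity of $\Spc$ and $Q$ for $\Omega^\infty\Sigma^\infty$ on $\Spc$. Homology is reduced, with coefficients in $\F_2$ unless others are shown.

For a spectrum $Z$ we write $\tau$ for the swap on $Z^{\otimes2}$, $\pi\colon Z^{\otimes2}\to\sq Z$ for the projection, and $\mathrm{tr}$ for the transfer, so that $\mathrm{tr}\circ\pi=1+\tau$. Let $e_j$ generate $H_j(BC_{2+})$. For $x\in H_dZ$ we put
\[
Q^jx:=e_{j-d}\otimes x\otimes x\in H_{j+d}(\sq Z)
\]
which is understood to be zero for $j<d$.

\subsection*{Calculus tools}

We use the following standard facts; see \cite{Goo} and \cite[ch.~6]{HA}.

\begin{enumerate}[(C1)]
\item Let $\mathcal C$ be a pointed compactly generated category with stabilization $\Sp$. The category of $i$-homogeneous functors $\mathcal C\to\Sp$ is equivalent to $\Sp^{B\Sigma_i}$, with $\partial$ corresponding to $(\partial\otimes(\Sigma^\infty-)^{\otimes i})_{h\Sigma_i}$. Composing with $\Omega^\infty$ gives the same classification for functors to $\Spc$. We may therefore evaluate the delooped layers $\D_iF$, and natural maps between them, on arbitrary spectra. For $F\colon\mathcal C\to\Spc$ there are fiber sequences
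\[
P_iF\longrightarrow P_{i-1}F\xrightarrow{\ \kappa\ }\Omega^\infty\Sigma\D_iF
\]
natural in $F$ and compatible with precomposition by colimit-preserving functors.

\item A natural map of functors on $\Spc$ which is $((i+1)c-O(1))$-connected on $c$-connected spaces, for large $c$, is a $P_i$-equivalence \cite[prop.~1.6]{Goo}. For the functor $\Lambda(A):=\Sigma A\wedge A$ this gives $P_n\Lambda\simeq P_{\half}I\circ\Lambda$ \cite[lem.~2.1.3]{Beh12}.

\item The effect on mod $2$ homology of a map of $i$-homogeneous functors, evaluated at $\Sph^q$, is independent of $q$ up to a shift. Indeed, the $\F_2$-module $\F_2\otimes(\Sph^q)^{\otimes i}$ has a contractible space of automorphisms, so its $\Sigma_i$-action is trivial.

\item Consider a map of finite towers of principal fibrations, starting from a point, whose fibers are the infinite loop spaces of connected spectra. If it is given by $2$-local equivalences of these spectra, then it is an isomorphism on mod $2$ homology. This follows from the Serre spectral sequence.
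\end{enumerate}

We abbreviate $\D_iI$ to $\D_i$. The $i$th derivative of $I$ is a finite sum of $(1-i)$-spheres \cite{Johnson}. Hence $\D_i(Z)$ is $(i(c-1)+1)$-connective when $Z$ is $c$-connective.

By \cite[def.~1.2, thm.~1.7]{Heuts}, the category $P_n\Spc$ is pointed and compactly generated, its identity functor is $n$-excisive, and there is an adjunction
\[
L\colon\Spc\rightleftarrows P_n\Spc:R
\]
such that $R$ preserves filtered colimits, $RL\simeq P_nI$, and $L$ induces an equivalence on stabilizations. We call $\Sigma^\infty X$ the underlying spectrum of $X$, and its homology the homology of $X$. We often write $S^q$ for $LS^q$.

The functor $R$ is $n$-excisive. By (C1) its layers can be read off after composing with $L$, so $RX$ has a natural finite tower with fibers $\Omega^\infty\D_i(\Sigma^\infty X)$ for $1\leq i\leq n$. The identity of $P_n\Spc$ likewise has a finite tower whose layers factor through $\Sigma^\infty$. Consequently $X$ is zero if $\Sigma^\infty X$ is zero, and $X$ is compact exactly when it is finite.

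From now on $n\geq2$.

\section{H-objects}

This section reduces the classification of connected finite H-objects to the case of spheres. In the first subsection we state the obstruction that we use. In the second subsection we evaluate it on an iterated commutator.

\subsection{Definition and examples}

In this subsection we fix the notion of multiplication, which involves no associativity and no coherence.

\begin{definition}
An object $X$ of a pointed category is an \emph{H-object} if the fold map $\nabla\colon X\vee X\to X$ extends, up to homotopy, to a map $\mu\colon X\times X\to X$.
\end{definition}

\begin{ex}\label{loopex}
Loop objects are H-objects, and so are retracts of H-objects. In particular $X$ is an H-object if $E^r\colon X\to\Omega^r\Sigma^rX$ has a retraction for some $1\leq r\leq\infty$.
\end{ex}

\begin{rem}\label{models}
The metastable category of \cite{Nervo} consists of all spectra with a metastable structure. Heuts' category $P_2\Spc$ is the ind-completion of its full subcategory of finite objects \cite[ex.~3.1, sec.~6.4]{Heuts}. The restricted Yoneda functor from the former to the latter preserves limits and fixes the finite objects, so it preserves finite H-objects. Our results for $n=2$ therefore hold in both versions.
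\end{rem}

\begin{lem}\label{fold}
Let $X$ be an H-object of $P_n\Spc$, and let $U$ be $R$ or $\Omega R$. If a map of pointed spaces $Y\to U(X\vee X)$ becomes null under both projections $X\vee X\to X$, then it becomes null under the fold map.
\end{lem}

\begin{proof}
The map $U(\nabla)$ factors through $U(X\times X)\simeq UX\times UX$.
\end{proof}

Commutators give maps of this kind. Model $\Omega\Sigma A$ by Milnor's free simplicial group on $A$, and write $a'$ and $a''$ for the two copies of a simplex $a$ in $A\vee A$. For $r\geq2$ define
\[
s^r\colon A^{\wedge r}\longrightarrow\Omega\Sigma(A\vee A)\qquad
(a_1,\dots,a_r)\longmapsto[a_1',[a_2',\dots,[a_{r-1}',a_r'']\dots]]
\]
This map is natural in $A$, and its composite with either projection is constant.

\subsection{The commutator obstruction}

In this subsection we show that $s^n$ obstructs a multiplication on any connected finite object with two independent homology classes.

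We detect it using a truncated form of Adams' cobar construction, namely the functor
\[
\mathbb A:=P_n(\Sigma^\infty\Omega R)\colon P_n\Spc\longrightarrow\Sp
\]
with its evident natural map $\chi\colon\Omega R\to\Omega^\infty\mathbb A$. By (C2) we have
$\mathbb AL\simeq P_n(\Sigma^\infty\Omega P_nI)\simeq P_n(\Sigma^\infty\Omega)$,
and $\chi L$ is $P_n$ of the unit $\Omega\to Q\Omega$. The James splitting
\[
\Sigma^\infty\Omega\Sigma A\simeq\bigoplus_{i\geq1}\Sigma^\infty A^{\wedge i}
\]
is natural in connected $A$. Together with (C1), it shows that the layers of $\mathbb A(X)$ are $B^{\otimes i}$ for $1\leq i\leq n$, where $B:=\Sigma^{-1}\Sigma^\infty X$.

On $n$th layers, the maps $s^n$, $\nabla$ and $\chi$ induce a composite
\[
\beta\colon B^{\otimes n}\longrightarrow\Sigma^{-1}\D_n(\Sigma B\oplus\Sigma B)\longrightarrow\Sigma^{-1}\D_n(\Sigma B)\longrightarrow B^{\otimes n}
\]
which is natural in the spectrum $B$. Its first map becomes null under both projections.

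\begin{lem}\label{dynkin}
Up to a global sign, $\beta$ acts on $H_*(B;\F_p)^{\otimes n}$ by the graded commutator
\[
v_1\otimes\cdots\otimes v_n\longmapsto[v_1,[v_2,\dots,[v_{n-1},v_n]\dots]]
\]
\end{lem}

\begin{proof}
The derivative of $B\mapsto B^{\otimes n}$ is $\Sph[\Sigma_n]$. By (C1), $\beta$ is therefore an integral linear combination of permutations of the factors. To find the coefficients, take $B=\Sigma^\infty A$ with $A$ a wedge of $n$ copies of $S^2$, and evaluate on the tensor product of the integral fundamental classes $a_1,\dots,a_n$. In this case $\beta$ is the $n$th component of
\[
\Sigma^\infty A^{\wedge n}\xrightarrow{\ \nabla s^n\ }\Sigma^\infty\Omega\Sigma A\simeq\bigoplus_i\Sigma^\infty A^{\wedge i}
\]
Up to sign, the Hurewicz image of an iterated Samelson product is the iterated commutator in the Pontryagin ring $\Z\langle a_1,\dots,a_n\rangle$ \cite[sec.~X.6]{Whitehead}. The $n$th component of the James splitting is the identity on words of length $n$, and the formula follows.
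\end{proof}

Lemma \ref{fold} only produces nullhomotopies of maps of spaces. The next lemma extracts stable information from them.

\begin{lem}\label{BK}
Let $f\colon Z\to Z'$ be a map of connective spectra whose mod $p$ homology is bounded above. If $\Omega^\infty f$ is null as a map of pointed spaces, then $H_*(f;\F_p)=0$.
\end{lem}

\begin{proof}
For $h\geq1$, localization at the Morava $K$-theory $K(h)$ factors through $\Omega^\infty$ by the theorem of Bousfield and Kuhn \cite{Kuhn89}. Hence $K(h)_*f=0$. The differentials of the Atiyah--Hirzebruch spectral sequence for $K(h)$ have length at least $2p^h-1$, so for large $h$ it collapses for both $Z$ and $Z'$. Then $H_*(f;\F_p)\otimes K(h)_*$ is the associated graded of $K(h)_*f$.
\end{proof}

\begin{lem}\label{twocells}
Let $X$ be a connected H-object of $P_n\Spc$ and let $p$ be a prime. If $H_*(X;\F_p)$ is bounded above, then it has total dimension at most one.
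\end{lem}

\begin{proof}
The inclusions of the top layers give a commutative diagram
\[\begin{tikzcd}[column sep=small]
\Omega^\infty B^{\otimes n}\arrow[r]&\Omega^{\infty+1}\D_n(\Sigma B\oplus\Sigma B)\arrow[r]\arrow[d]&\Omega^{\infty+1}\D_n(\Sigma B)\arrow[r]\arrow[d]&\Omega^\infty B^{\otimes n}\arrow[d]\\
&\Omega R(X\vee X)\arrow[r,"\nabla"']&\Omega RX\arrow[r,"\chi"']&\Omega^\infty\mathbb A(X)
\end{tikzcd}\]
The total composite is null by lemma \ref{fold}. It is $\Omega^\infty$ of the map
\[
f\colon B^{\otimes n}\xrightarrow{\ \beta\ }B^{\otimes n}\longrightarrow\mathbb A(X)
\]
so $H_*(f;\F_p)=0$ by lemma \ref{BK}.

Suppose that $V:=H_*(B;\F_p)$ has dimension at least two. It is concentrated in nonnegative degrees. Choose a nonzero class $y$ of top degree $d$, and a homogeneous class $x$ independent of $y$. By lemma \ref{dynkin} the image of $\beta_*$ contains
\[
z:=[y,[y,\dots,[y,x]\dots]]\in V^{\otimes n}
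\]
The coefficient of $y^{\otimes(n-1)}\otimes x$ in $z$ is $1$, so $z\neq0$. Also $|z|\geq(n-1)d$. The cofiber of $B^{\otimes n}\to\mathbb A(X)$ is built from the $B^{\otimes i}$ with $i<n$, so it has no mod $p$ homology in degree $|z|+1$. Hence $z$ has nonzero image in $H_*(\mathbb A(X);\F_p)$, a contradiction.
\end{proof}

\section{Spheres}

The commutator of the previous section can vanish on a sphere, so here we use Dyer--Lashof operations instead.

In the first subsection we give a criterion for a map into $P_nI(S^q)$ to be essential. In the second subsection we verify it for the Whitehead square. In the third subsection we treat $S^0$.

\subsection{Attaching maps}

In this subsection we recall, following \cite[sec.~2]{Beh11}, how the layers in degrees $m$ and $2m$ of a Goodwillie tower are attached to each other.

Put $\mathbb T:=P_2(\Sigma^\infty\Omega^\infty)$. There is a fiber sequence $\sq Z\to\mathbb TZ\to Z$, and the map $\Sigma^\infty\Omega^\infty Z\to\mathbb TZ$ is $(3c-O(1))$-connected when $Z$ is $c$-connected and $c\geq0$. When $Z$ is the suspension spectrum of a connected space, this map has a section by the Snaith splitting. See \cite[sec.~6]{Kuhn07} for these facts.

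Let $F\colon\Spc\to\Spc$ have bounded-below derivatives, let $m\geq1$, and set
\[
G:=\mathrm{fib}(P_{2m-1}F\to P_{m-1}F)\qquad\qquad\mathbb G:=P_{2m-1}(\Sigma^\infty G)
\]
On $c$-connected spaces $G$ is $(mc-O(1))$-connected. By the Freudenthal theorem and (C2) we get $G\simeq\Omega^\infty\mathbb G$, and the layers of $\mathbb G$ are the $\D_iF$ with $m\leq i<2m$. By (C2) again, the maps
\[
\Sigma^\infty G\longrightarrow\mathbb T\mathbb G\qquad\qquad\sq{\mathbb G}\longrightarrow\sq{(\D_mF)}
\]
are $P_{2m}$-equivalences. Since $\Sigma\D_{2m}F$ is $2m$-excisive, the diagram
\begin{equation}\label{xi}
\begin{tikzcd}
\sq{\mathbb G}\arrow[r]\arrow[d]&\mathbb T\mathbb G\arrow[d,dashed]&\Sigma^\infty G\arrow[l]\arrow[d]\\
\sq{(\D_mF)}\arrow[r,dashed,"\xi"']&\Sigma\D_{2m}F&\Sigma^\infty P_{2m-1}F\arrow[l,"\kappa"]
\end{tikzcd}
\end{equation}
has unique dashed fillers. Like $\kappa$, the map $\xi$ is natural in $F$ and compatible with precomposition by $\Sigma$. For $x\in H_*\D_mF(A)$, define $\bar Q^jx\in H_{*+j-1}\D_{2m}F(A)$ to be the desuspension of $\xi_*Q^jx$.

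\begin{thm}[Arone--Mahowald, Behrens, see {\cite{AM}, \cite[secs.~1 and 3]{Beh11}}]\label{basis}
Let $q\geq1$. The spectrum $\D_i(\Sph^q)$ is $2$-locally zero unless $i$ is a power of $2$. A basis of $H_*\D_{2^k}(\Sph^q)$ is given by the classes
\[
\bar Q^{i_1}\cdots\bar Q^{i_k}\iota_q\qquad\text{with}\qquad i_k\geq q,\quad i_s\geq2i_{s+1}+1
\]
\end{thm}

Behrens defines $\bar Q^j$ through the operad structure on the derivatives of $I$. His definition agrees with ours by \cite[thm.~2.5]{Beh11}, applied to the fiber of $P_{2m}I\to P_{m-1}I$.

We only need the bottom class $x_k$ of $H_*\D_{2^k}(\Sph^q)$. Writing $b_k$ for its degree, the theorem gives
\begin{equation}\label{bottom}
b_k=2^k(q+1)-2k-1\qquad\qquad x_{k+1}=\bar Q^{j_k}x_k\quad\text{where}\quad j_k:=2^k(q+1)-1
\end{equation}
Note that $j_k$ is odd for $k\geq1$.

\begin{lem}\label{detect}
Let $q\geq1$ and $m=2^k$. Let $Y$ be a connected pointed space, and let $f\colon\Sigma^\infty Y\to\D_m(\Sph^q)$ be a map whose image in homology contains $x_k$. Then the composite
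\[
QY\xrightarrow{\ \Omega^\infty f\ }\Omega^\infty\D_m(\Sph^q)\longrightarrow P_mI(S^q)
\]
is nonzero on homology in degree $b_{k+1}+1$.
\end{lem}

\begin{proof}
Choose $y$ with $f_*y=x_k$. By the Snaith splitting there is a class $u\in H_*QY$ with the same image as $Q^{j_k}y$ in $H_*\mathbb T\Sigma^\infty Y$. Its degree is $j_k+b_k=b_{k+1}+1$. By naturality, $v:=(\Omega^\infty f)_*u$ has the same image as $Q^{j_k}x_k$ in $H_*\mathbb T\D_m(\Sph^q)$.

Now evaluate \eqref{xi} for $F=I$ at $S^q$. By theorem \ref{basis}, the projection $\mathbb G(S^q)\to\D_m(\Sph^q)$ is a $2$-local equivalence of connected spectra. It thus induces homology isomorphisms after applying $\Omega^\infty$, $\mathbb T$ or $\sq{(-)}$. So $v$ and $Q^{j_k}x_k$ lift uniquely to the top corners of \eqref{xi}, and their lifts agree in $H_*\mathbb T\mathbb G(S^q)$.

It follows that $\kappa$ sends the lift of $v$ to $\xi_*Q^{j_k}x_k$. This is the suspension of $x_{k+1}$, which is nonzero. Hence the lift of $v$ has nonzero image in $H_*P_{2m-1}I(S^q)$. This group maps isomorphically to $H_*P_mI(S^q)$ by theorem \ref{basis} and (C4), so $v$ has nonzero image there.
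\end{proof}

\subsection{The Whitehead square}

In this subsection we prove that the Whitehead square is essential at every stage $n\geq2$, and deduce that spheres of positive dimension are not H-objects.

The adjoint of $s^2$, followed by the fold map, is a natural transformation
\[
W\colon\Lambda(A)=\Sigma A\wedge A\longrightarrow\Sigma A\vee\Sigma A\xrightarrow{\ \nabla\ }\Sigma A
\]
Fix $q\geq1$. Applying $P_n$ and $\D_i$ to $W$ and evaluating at $A=S^{q-1}$ gives maps
\[
W_n\colon P_{\half}I(S^{2q-1})\longrightarrow P_nI(S^q)\qquad\qquad w_i\colon\D_i\Lambda(S^{q-1})\longrightarrow\D_i(\Sph^q)
\]

\begin{lem}\label{base}
The map $w_2\colon\Sph^{2q-1}\to\D_2(\Sph^q)$ sends the fundamental class to $x_1$.
\end{lem}

\begin{proof}
By (C3) we may assume $q=2$. The connectivity of the higher layers gives $\pi_3P_2I(S^2)\cong\pi_3S^2$. The bottom homotopy group $\pi_3\D_2(\Sph^2)$ is cyclic, and it surjects onto the kernel of $\pi_3S^2\to\pi_3\Sph^2$. That kernel is infinite cyclic on $[\iota_2,\iota_2]=\pm2\eta$, so the surjection is an isomorphism. By naturality it sends $w_2$ to $\pm[\iota_2,\iota_2]$. Hence $w_2$ is a generator, and the Hurewicz theorem applies.
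\end{proof}

Naturality of $\bar Q^j$ now shows that $w_{2^k}$ hits $x_k$ for all $k\geq1$. To use lemma \ref{detect}, however, we must hit $x_k$ from a suspension spectrum, and each $\bar Q^j$ costs one desuspension. The circle transfer makes up for this loss.

\begin{lem}\label{lift}
For $k\geq1$, let $Y_k:=(\mathbb{C}P^\infty_+)^{\wedge(k-1)}\wedge S^{2q-1}$. There is a map
\[
g_k\colon\Sigma^\infty Y_k\longrightarrow\D_{2^k}\Lambda(S^{q-1})
\]
such that the image of $f_k:=w_{2^k}\circ g_k$ in homology contains $x_k$.
\end{lem}

\begin{proof}
For $k=1$ take the identity and use lemma \ref{base}. Suppose that $g_k$ is given, and choose $y$ with $(f_k)_*y=x_k$. We use two maps.

The first is the transfer $t\colon\Sigma\Sigma^\infty\mathbb{C}P^\infty_+\to\Sigma^\infty BC_{2+}$ of the principal circle bundle $BC_2\to\mathbb{C}P^\infty$. By the Gysin sequence it is an isomorphism on homology in odd degrees.

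The second is the map $\delta\colon BC_{2+}\wedge Y_k\to(Y_k\wedge Y_k)_{hC_2}$ induced by the diagonal of $Y_k$. Dualizing the definition of the Steenrod squares gives \cite[sec.~9]{May}
\[
\delta_*(e_j\otimes y)=\sum_{s\geq0}Q^{j+s}(Sq^s_*y)
\]

Define $\Sigma g_{k+1}$ to be the composite
\[
\Sigma\Sigma^\infty Y_{k+1}\xrightarrow{\ \delta\circ(t\otimes1)\ }\sq{(\Sigma^\infty Y_k)}\xrightarrow{\ \sq{(g_k)}\ }\sq{(\D_{2^k}\Lambda(S^{q-1}))}\xrightarrow{\ \xi\ }\Sigma\D_{2^{k+1}}\Lambda(S^{q-1})
\]
Naturality of $\xi$ with respect to $W$ gives
\[
\Sigma f_{k+1}\simeq\xi\circ\sq{(f_k)}\circ\delta\circ(t\otimes1)
\]
Since $j_k$ is odd, $e_{j_k}\otimes y$ lies in the image of $(t\otimes1)_*$. Since $x_k$ is a bottom class, $Sq^s_*x_k=0$ for $s>0$. So the image of $(\Sigma f_{k+1})_*$ contains $\xi_*Q^{j_k}x_k$, which is the suspension of $x_{k+1}$ by \eqref{bottom}.
\end{proof}

\begin{thm}\label{whitehead}
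Let $q\geq1$, and let $2^k\leq n<2^{k+1}$ with $k\geq1$. Then
\[
W_n\colon P_{\half}I(S^{2q-1})\longrightarrow P_nI(S^q)
\]
is nonzero on mod $2$ homology in degree $2^{k+1}(q+1)-2k-2$.
\end{thm}

\begin{proof}
Put $m=2^k$. By theorem \ref{basis} and (C4), the tower maps identify $W_n$ with $W_m$ on homology. In the commutative diagram
\[\begin{tikzcd}
QY_k\arrow[r,"\Omega^\infty g_k"]&\Omega^\infty\D_m\Lambda(S^{q-1})\arrow[r,"\Omega^\infty w_m"]\arrow[d]&\Omega^\infty\D_m(\Sph^q)\arrow[d]\\
&P_{m/2}I(S^{2q-1})\arrow[r,"W_m"']&P_mI(S^q)
\end{tikzcd}\]
the total composite is nonzero on homology in degree $b_{k+1}+1$, by lemmas \ref{detect} and \ref{lift}. Hence so is $W_m$.
\end{proof}

\begin{lem}\label{onecell}
Let $X$ be a connected object of $P_n\Spc$ whose underlying spectrum is $2$-locally equivalent to a sphere $\Sph^q$. Then $X$ is not an H-object.
\end{lem}

\begin{proof}
Put $Z=\Sigma^\infty X$, and note that $q\geq1$. Choose a class in $\pi_qZ$ which is a $2$-local equivalence. The obstructions to lifting it through the tower of $RX$ are given by homomorphisms to the groups $\pi_{q-1}\D_i(Z)$. These groups vanish $2$-locally, because $i(q-1)+1\geq q$. So an odd multiple of the class lifts to $\pi_qRX$. We obtain a map $a\colon LS^q\to X$ which is a $2$-local equivalence on underlying spectra. By (C4), the map $Ra\colon P_nI(S^q)\to RX$ is a homology isomorphism.

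The adjoint of $s^2$ induces a map
\[
P_{\half}I(S^{2q-1})\longrightarrow P_nI(S^q\vee S^q)\simeq R(LS^q\vee LS^q)\xrightarrow{\ R(a\vee a)\ }R(X\vee X)
\]
It becomes null under both projections, and it becomes $Ra\circ W_n$ under the fold map. The latter is essential by theorem \ref{whitehead}, so lemma \ref{fold} shows that $X$ is not an H-object.
\end{proof}

\subsection{The 0-sphere}

In this subsection we show that $S^0$ is not a loop space in $P_n\Spc$. As it is not a suspension, we replace the Whitehead square by the EHP sequence. All homotopy groups here are localized at $2$.

\begin{lem}\label{ehpzero}
For $j\geq2$ there is an exact sequence
\[
\pi_{j+2}P_nI(S^1)\longrightarrow\pi_{j+2}P_{\half}I(S^1)\longrightarrow\pi_jP_nI(S^0)\xrightarrow{\ E\ }\pi_{j+1}P_nI(S^1)
\]
\end{lem}

\begin{proof}
Let $J$ be the James construction, which has the same Goodwillie tower as $\Omega\Sigma$. Let $I'(A)$ be the fiber of the James--Hopf map $JA\to J(A\wedge A)$. That map is constant on $A$, which gives a natural map $I\to I'$. By \cite[lem.~2.1.2]{Beh12}, the induced maps $\D_iI\to\D_iI'$ are $2$-local equivalences at $S^q$ for $q\geq1$.

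By (C3) they are homology isomorphisms at $S^0$. They are then $2$-local equivalences at $S^0$, since the spectra involved are bounded below and of finite type. The five lemma gives $\pi_jP_nI(S^0)\cong\pi_jP_nI'(S^0)$ for $j\geq2$. Finally, $P_nI'(S^0)$ is the fiber of a map $\Omega P_nI(S^1)\to\Omega P_{\half}I(S^1)$ by (C2).
\end{proof}

\begin{lem}\label{zerosphere}
The sphere $S^0$ is not a retract of a loop object of $P_n\Spc$.
\end{lem}

\begin{proof}
Every map from $S^0$ to a loop object factors through $E\colon S^0\to\Omega S^1$. It is therefore enough to show that $E$ is not injective on homotopy groups. For this we find $j\geq2$ such that the first map of lemma \ref{ehpzero} is not surjective.

Take $q=1$ in \eqref{bottom}, so that $b_2=3$, $b_3=9$, and so on. The Goodwillie tower converges at $S^1$ \cite{AK}. By theorem \ref{basis}, for $l\geq1$ the first nonzero homotopy group of the fiber of $S^1\to P_{2^l}I(S^1)$ lies in degree $b_{l+1}$. Hence $\pi_iP_{2^l}I(S^1)$ is zero for $2\leq i\leq b_{l+1}$ and nonzero for $i=b_{l+1}+1$.

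Let $2^k\leq n<2^{k+1}$. By theorem \ref{basis}, the map in question has the form
\[
\pi_{j+2}P_{2^k}I(S^1)\longrightarrow\pi_{j+2}P_{2^{k-1}}I(S^1)
\]
If $k\geq2$, take $j=b_k-1$. Then the source is zero and the target is not. If $k=1$, take $j=2$. Then the source is $\Z/2$ by the table in \cite[sec.~3.4]{Nervo}, and the target is $\pi_3\Sph\cong\Z/8$.
\end{proof}

\section{Classification}

This section proves the results announced in the introduction. In the first subsection we treat all stages at once. In the second subsection we remove the connectivity hypothesis in the metastable category.

\subsection{Polynomial approximations}

In this subsection we combine the two obstructions.

\begin{thm}\label{mainconn}
For every $n\geq2$, every connected finite H-object of $P_n\Spc$ is zero.
\end{thm}

\begin{proof}
Let $X$ be such an object. By lemma \ref{twocells}, $H_*(X;\F_p)$ has dimension at most one for every prime $p$. If the dimension were one at $p=2$, then the finite spectrum $\Sigma^\infty X$ would be $2$-locally a sphere, against lemma \ref{onecell}. So $H_*(X;\F_2)=0$, and $\Sigma^\infty X$ has Euler characteristic zero. The dimension of $H_*(X;\F_p)$ is then even, and hence zero, for every $p$. Thus $\Sigma^\infty X$ is zero, and so is $X$.
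\end{proof}

\begin{thm}\label{mainloop}
Let $n\geq2$ and let $K$ be a finite pointed complex. If $LK$ is a retract of a loop object of $P_n\Spc$, then $K$ is acyclic. In particular, no sphere $S^q$ with $q\geq0$ is a loop space in $P_n\Spc$.
\end{thm}

\begin{proof}
A disconnected complex retracts onto $S^0$, so $K$ is connected by lemma \ref{zerosphere}. Then $\Sigma^\infty K\simeq0$ by example \ref{loopex} and theorem \ref{mainconn}.
\end{proof}

\begin{rem}
These statements concern the object $LK$, and not the space $P_nI(K)$. A multiplication on that space need not be compatible with $P_nI(K\vee K)$. So there is no conflict with the infinite loop structures found in \cite{NervoCircle}.
\end{rem}

\subsection{The metastable category}

In this subsection we show that finite H-objects of $P_2\Spc$ are automatically connected. We use the explicit model of \cite{Nervo}, as remark \ref{models} allows, and omit $\Sigma^\infty$ from the notation.

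A metastable structure on a spectrum $X$ is a lift of the Tate diagonal to $(X^{\otimes2})^{hC_2}$. It has an underlying diagonal $\Delta_X\colon X\to X^{\otimes2}$. Equivalently \cite[lem.~2.1.13]{Nervo}, it is a section $s_X$ of the second map in the fiber sequence
\[
\sq X\xrightarrow{\ \iota\ }(X^{\otimes2})^{C_2}\longrightarrow X
\]
Let $T$ and $X$ be metastable spectra. A map of spectra $\alpha\colon T\to X$ has a James--Hopf invariant $H^\infty(\alpha)\in[T,\sq X]$, characterized by
\begin{equation}\label{hopfdef}
\iota\circ H^\infty(\alpha)=(\alpha^{\otimes2})^{C_2}\circ s_T-s_X\circ\alpha
\end{equation}
By the canonical resolution \cite[lem.~3.1.5]{Nervo}, $\alpha$ lifts to $P_2\Spc$ exactly when $H^\infty(\alpha)=0$. In that case $[\Sigma T,\sq X]$ acts transitively on the homotopy classes of lifts, naturally in $T$. We also use two formulas of Klein, in the form given in \cite[lem.~3.3.1]{Nervo}:
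\begin{align}
\mathrm{tr}\,H^\infty(\alpha)&=(\alpha\otimes\alpha)\Delta_T-\Delta_X\alpha\label{hopftr}\\
H^\infty(\alpha+\alpha')&=H^\infty(\alpha)+H^\infty(\alpha')+\pi(\alpha\otimes\alpha')\Delta_T\label{hopfsum}
\end{align}

\begin{lem}\label{moore}
If $X$ is a connective spectrum with a metastable structure, then $\pi_0X$ has no direct summand $\Z/2^r$ with $r\geq1$.
\end{lem}

\begin{proof}
Suppose that $x$ generates such a summand, and let $\phi\colon\pi_0X\to\Z/2^r$ be the projection. The group $\pi_0(\sq X)$ is the symmetric square of $\pi_0X$. So $\phi$ induces a map from it to $\Z/2^r$ which sends $\pi(x\otimes x)$ to $1$. The diagonal of $S^0$ is the identity, so \eqref{hopfsum} gives
\[
0=H^\infty(2^rx)=2^rH^\infty(x)+\binom{2^r}{2}\pi(x\otimes x)
\]
Hence $2^r$ divides $2^{r-1}(2^r-1)$, which is false.
\end{proof}

\begin{ex}\label{mooreex}
For no $r\geq1$ does $\Sph/2^r$ admit a metastable structure. The case $r=1$ is in \cite[sec.~1.2]{Nervo}, where the other cases are posed as a question.
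\end{ex}

\begin{lem}\label{twist}
Let $X$ and $N$ be finite objects of $P_2\Spc$, with $X$ an H-object. For every map of spectra $\gamma\colon N\to X\otimes X$ there is a map of spectra $c\colon N\to X$ with $H^\infty(c)=\pi\gamma$. In particular
\begin{equation}\label{quadratic}
(c\otimes c)\Delta_N-\Delta_Xc=(1+\tau)\gamma
\end{equation}
\end{lem}

\begin{proof}
Let $T_0:=X\vee X\vee N$, with inclusions $i_1,i_2,i_3$ and projections $p_1,p_2,p_3$. Put
\[
\epsilon:=\pi(i_1\otimes i_2)\gamma p_3\colon T_0\longrightarrow\sq{(T_0)}
\]
and let $T$ be the same spectrum with the section $s_{T_0}-\iota\epsilon$. By \eqref{hopfdef}, the invariants of a map of spectra $\alpha\colon T\to X$ for the two structures are related by
\[
H_T^\infty(\alpha)=H_{T_0}^\infty(\alpha)-\pi(\alpha i_1\otimes\alpha i_2)\gamma p_3
\]
So $p_1,p_2\colon T\to X$ lift to $P_2\Spc$. The map $i=(i_1,i_2)\colon X\vee X\to T$ also lifts, because $\epsilon i=0$. Fix a lift of $i$.

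Since $i$ is split injective on spectra, restriction $[\Sigma T,\sq X]\to[\Sigma(X\vee X),\sq X]$ is surjective. We can therefore adjust the lifts of $p_1$ and $p_2$ so that $p_1i$ and $p_2i$ are the two projections of $X\vee X$ in $P_2\Spc$.

Now $\nu:=\mu\circ(p_1,p_2)\colon T\to X$ is a map in $P_2\Spc$ with $\nu i\simeq\nabla$. Since $i_3\colon N\to T_0$ is also a map in $P_2\Spc$, we find
\[
0=H_T^\infty(\nu)\,i_3=H_{T_0}^\infty(\nu)\,i_3-\pi\gamma=H^\infty(\nu i_3)-\pi\gamma
\]
Take $c=\nu i_3$. Equation \eqref{quadratic} follows from \eqref{hopftr}.
\end{proof}

\begin{thm}\label{mainmeta}
Every finite H-object of $P_2\Spc$ is zero.
\end{thm}

\begin{proof}
By theorem \ref{mainconn} it suffices to show that such an object $X$ is connected. Its $2$-completion is connective by \cite[lem.~1.2.1]{Nervo}, so its integral homology in negative degrees is finite of odd order.

Fix an odd prime $p$ and put $V:=H_*(X;\F_p)$. We claim that $V$ is concentrated in positive degrees. Let $M:=\Sigma^{-1}\Sph/p$, with top class $u\in H_0(M;\F_p)$. If $2$ is invertible on a spectrum $N$, then $(N^{\otimes2})^{tC_2}\simeq0$. So any map $\delta\colon N\to N\otimes N$, followed by $\pi$ and the norm, is a metastable structure with $\Delta_N=(1+\tau)\delta$.

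First take $N=M\otimes X\otimes X$ and $\delta=0$, and let $\gamma$ be induced by the pinch map $M\to\Sph$. As $\gamma$ is surjective on mod $p$ homology, \eqref{quadratic} gives
\[
(1+\tau)(V\otimes V)\subseteq\Delta_X(V)
\]
Let $e$ and $o$ be the dimensions of the even and odd parts of $V$. Comparing even parts yields $\binom{e+1}{2}+\binom{o}{2}\leq e$, so $e\leq1$ and $o\leq1$. If $x$ is a nonzero even class, then $x\otimes x\in\Delta_X(V)$, which forces $|x|=0$. A class of negative degree comes from integral torsion, so it is accompanied by a class in an adjacent degree. Hence $V$ vanishes below degree $-1$, and the claim holds if $e=0$.

Suppose that $e=1$, and write $\Delta_X(x)=\lambda\,x\otimes x$. The spectrum $X/p$ is $(-1)$-connective, so the Hurewicz map $[M,X]\cong\pi_0(X/p)\to V_0$ is surjective. Choose $a\colon M\to X$ with $a_*u=x$. Now take $N=M$, with $\delta$ dual to a unital multiplication on $\Sph/p$, so that $\delta_*u=u\otimes u$. For $t\in\Z$, apply lemma \ref{twist} to $\gamma=t(a\otimes a)\delta$ and write $c_*u=sx$. Then \eqref{quadratic} reads
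\[
2s^2-\lambda s=2t
\]
So this equation has a solution $s\in\F_p$ for every $t$. That is impossible, since a quadratic polynomial takes only $(p+1)/2$ values on $\F_p$. This proves the claim.

As the claim holds for every odd $p$, the spectrum $X$ is connective and $\pi_0X$ is a finite $2$-group. By lemma \ref{moore} this group is zero.
\end{proof}

\begin{ex}
No metastable sphere is an H-object. This includes $S^7$ and the exotic $0$-spheres of \cite{Nervo}. More generally, by example \ref{loopex}, the map $E^r\colon X\to\Omega^r\Sigma^rX$ has no retraction for any nonzero finite $X$ in $P_2\Spc$ and any $1\leq r\leq\infty$.
\end{ex}

\section{Miscellanea}

In the first subsection we return to the case that prompted this paper. In the second subsection we record what remains open.

\subsection{The 7-sphere again}

In this subsection we show directly that $S^7$ is not a loop space in $P_2\Spc$, without using the map $\xi$. We work $2$-locally.

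The EHP sequences of James and Behrens \cite[cor.~2.1.4]{Beh12} form a map of fiber sequences
\[\begin{tikzcd}
\Omega^2S^{15}\arrow[r]\arrow[d]&S^7\arrow[r]\arrow[d]&\Omega S^8\arrow[d]\\
QS^{13}\arrow[r,"P"']&P_2I(S^7)\arrow[r,"E"']&\Omega P_2I(S^8)
\end{tikzcd}\]
By \eqref{bottom}, the first two vertical fibers are $27$-connective and the third is $30$-connective. The relative Hurewicz theorem then shows that $P$ induces an isomorphism
\[
H_{28}(QS^{13},\Omega^2S^{15})\cong H_{28}(P_2I(S^7),S^7)
\]
Since $H_{28}\Omega^2S^{15}=0$, the Dyer--Lashof class $Q^{15}\iota_{13}\in H_{28}QS^{13}$ has nonzero image on the left. So $P$ is essential, and $E$ has no retraction. The degree $28$ is the same as the one in theorem \ref{whitehead} for $n=2$ and $q=7$.

\subsection{Open cases}

For $n\geq3$ we have not classified the finite H-objects that fail to be connected. Lemma \ref{zerosphere} only excludes retracts of loop objects, so the following case is already open.

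\begin{ques}
Is $S^0$ an H-object of $P_n\Spc$ for some $n\geq3$?
\end{ques}

The commutator obstruction works at every prime, whereas our obstruction for spheres lives at the prime $2$.

\begin{ques}
Let $p\leq n$ be an odd prime. Which odd spheres become H-objects, or loop objects, in the $p$-localization of $P_n\Spc$?
\end{ques}

\end{document}
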